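\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Horizon-Uniform $L^p$ Theory for Nonlocal Boundary Value Problems\\ on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
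\maketitle

\begin{abstract}
On a Lipschitz domain, the trace theorem is the first step in the classical theory of elliptic boundary value problems. It is followed by the $W^{1,p}$ estimates of Jerison and Kenig and the nontangential estimates of Dahlberg, Jerison, Kenig and Verchota. For nonlocal models with a finite horizon $\del$, Du, Tian, Wright and Yu carried out the first step uniformly in $\del$. We carry out the other two, for nonlocal diffusion and linear peridynamics, with Dirichlet or traction conditions and with general energy-stable corrections near the boundary. In any Banach function space on which averages over balls are uniformly bounded, a strain estimate holds uniformly in $\del$ if and only if it holds for the local limit. The same equivalence holds for the $L^p$ traction problem with nontangential bounds and, for integrable kernels, for the $L^p$ Dirichlet and regularity problems. In particular, we determine the exponents for which solving the equation is a uniformly bounded extension from the nonlocal trace space.

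\medskip\noindent
\emph{Keywords:} Nonlocal Trace Space; Peridynamics; Lipschitz Domain; Calder\'on--Zygmund Estimate; Nontangential Maximal Function.\\
\emph{MSC:} 35R09, 35J25, 46E35, 74A70.
\end{abstract}

\tableofcontents

\section{Introduction}

Gagliardo's theorem \cite{Ga} identifies the boundary values of $W^{1,p}$ functions on a bounded Lipschitz domain $\Om\subset\R^d$, $d\ge2$. It does not say whether the solution of an elliptic equation is as regular as its boundary values allow. That depends on $p$ and on $\Om$, and it is the subject of \cite{Da,JK81,Ve,DK87,DKV,JK95}. In \cite{DTWY}, Du, Tian, Wright and Yu found the counterpart of Gagliardo's theorem for interactions of finite range $\del$, and they named boundary value problems and vector fields as the next tasks. This paper addresses both. We show that the nonlocal problem satisfies an estimate uniformly in $\del$ exactly when its local limit satisfies the corresponding estimate.

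Put $\rho(x)=\dist(x,\partial\Om)$, $\Om_\del=\{x\notin\Om:\rho(x)<\del\}$ and $\hat\Om=\Om\cup\Om_\del$. Two models are treated together:
\[
\begin{array}{lllll}
\text{diffusion:}& u\in\R,& Eu=\nabla u,& \pi_hv=v,& (J\xi)(h)=\xi\cdot h;\\
\text{peridynamics:}& u\in\R^d,& Eu=\tfrac12(\nabla u+\nabla u^T),& \pi_hv=v\cdot h/|h|,& (J\xi)(h)=h\cdot\xi h/|h|.
\end{array}
\]
The kernel of $E$, consisting of constants or infinitesimal rigid motions, is denoted by $\cR$. Fix a function $\gamma\ge0$ such that, for some $c_0>0$,
\[
\gamma=0\ \text{outside }B(0,1),\qquad \gamma\ge c_0\ \text{on }B(0,c_0),\qquad \int\gamma(h)|h|^2dh<\infty,
\]
and let $H=L^2(\gamma\,dh)$. For the \emph{Dirichlet} condition set $O=\hat\Om$ and $V=H^1_0(\Om)$. For the \emph{traction} (Neumann) condition set $O=\Om$ and $V=H^1(\Om)$. The nonlocal strain of a function on $O$ is
\[
Du(x)(h)=\del^{-1}\pi_h\big(u(x+\del h)-u(x)\big)\,1_O(x)1_O(x+\del h),
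\]
and $|Du(x)|$ is its norm in $H$. Functions given on a subset of $\R^d$, such as $Eu$ on $\Om$, are extended by zero. Let $V_\del=\{u\in L^2(\Om):Du\in L^2(\R^d;H)\}$. With $(\cdot,\cdot)$ the inner product of $L^2(\R^d;H)$, the nonlocal form and its local limit are
\[
a_\del(u,v)=\big((\bA+\bB_\del)Du,Dv\big),\qquad a_0(u,v)=\int_\Om\langle\bA JEu,JEv\rangle_H\,dx .
\]
Here $\bA$ is the bulk material law and $\bB_\del$ is a boundary correction. We assume the following, with $\Lambda$ independent of $\del$.
\begin{itemize}
\item[(A1)] $\bA$ is a fixed bounded symmetric operator on $H$, and $\langle\bA J\xi,J\xi\rangle_H>0$ for every nonzero vector, respectively symmetric matrix, $\xi$.
\item[(A2)] $\bB_\del$ is an operator on $L^2(\R^d;H)$ of norm at most $\Lambda$. We have $(\bB_\del F,G)=0$ if $F$ or $G$ vanishes on $\{\rho<2\del\}$, or if their supports are more than $2\del$ apart.
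\item[(A3)] $\|Du\|_2\le\Lambda\sup\{a_\del(u,v):v\in V_\del,\ \|Dv\|_2\le1\}$ for $u\in V_\del$, and the same holds for the transposed form.
\end{itemize}
Condition (A3) is stability in the energy norm. It is automatic when $\bA+\bB_\del$ is uniformly positive.

Let $\cA_rf(x)$ be the mean of $f$ over $B(x,r)$, and let $[f]_r=(\cA_r|f|^2)^{1/2}$. We say that $u\in V_\del$ has \emph{load bounded by} $\Phi\ge0$ if
\begin{equation}\label{load}
|a_\del(u,v)|\le\int\Phi\,[Dv]_\del\qquad\text{for all }v\in V_\del .
\end{equation}
For example, if $a_\del(u,v)=(F,Dv)$ for all $v$, one may take $\Phi=[F]_\del$.

We call $X$ \emph{admissible} if it is a Banach function space on $\R^d$ with the Fatou property, bounded functions of compact support lie in $X$ and in its associate space $X'$, and $\sup_r\|\cA_r\|_{X\to X}<\infty$. Examples are $L^p(w)$ with $w\in A_p$, and the Lorentz, Orlicz and Morrey spaces.

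\begin{thm}[Transfer of strain estimates]\label{T1}
Let $X$ be admissible. For either model and either boundary condition, the following are equivalent.
\begin{itemize}
\item[(a)] There is $M$ such that, for every $F\in L^\infty(\Om)$, the solution $u\in V$ of $a_0(u,v)=\int F\cdot Ev$, $v\in V$, satisfies $\|Eu\|_X\le M\|F\|_X$.
\item[(b)] There are $C$ and $\del_0>0$ such that $\|[Du]_\del\|_X\le C\|\Phi\|_X$ whenever $\del<\del_0$ and $u\in V_\del$ has load bounded by $\Phi$.
\end{itemize}
\end{thm}

For the integrable kernels of \cite{DTWY} the local averages can be removed. Let $\gamma=|h|^{-\beta}1_{B(0,1)}$, $0\le\beta<d$, and $1<p<\infty$. Up to fixed constants, the norms of that paper are
\begin{align*}
\|u\|_{\cS^\beta_\del}^p&=\int_{\hat\Om}|u|^p+\del^{-d-p}\iint_{\hat\Om\times\hat\Om}\gamma\Big(\frac{y-x}\del\Big)|u(y)-u(x)|^p,\\
\|g\|_{\cT^\beta_\del}^p&=\frac1\del\int_{\Om_\del}|g|^p+\del^{\beta-2}\iint_{\Om_\del\times\Om_\del}\frac{|g(y)-g(x)|^p}{(|y-x|\vee\del)^{d+p-2}(|y-x|\wedge\del)^\beta}.
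\end{align*}
Let $\cL_\del u(x)=\del^{-2}\int\gamma(h)\pi_h^*\pi_h(u(x+\del h)-u(x))\,dh$. This operator corresponds to $\bA=I$ and $\bB_\del=0$, and its local limit is a Laplace or Lam\'e operator.

\begin{thm}[Well-posedness in the nonlocal trace space]\label{T2}
Let $\Om$ be simply connected and $\del$ small. For every $g\in L^p(\Om_\del)$ there is a unique $u\in L^p(\hat\Om)$ with $\cL_\del u=0$ in $\Om$ and $u=g$ on $\Om_\del$. The estimate
\begin{equation}\label{ST}
\|u\|_{\cS^\beta_\del}\le C\|g\|_{\cT^\beta_\del}
\end{equation}
holds with $C$ independent of $g$ and of small $\del$ if and only if Theorem \ref{T1}(a) holds for the Dirichlet condition and $X=L^p$.
\end{thm}

We turn to data with zero or one derivative in $L^p$, where $1<p<\infty$. For $z\in\partial\Om$ let $Nf(z)=\sup\{|f(x)|:x\in\Om,\ |x-z|<2\rho(x)\}$. The three classical estimates for energy solutions of the homogeneous local system are
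\begin{align*}
(D)_p:&\quad\|Nu\|_{L^p(\partial\Om)}\le M\|G\|_{L^p(\partial\Om)},\\
(R)_p:&\quad\|N(Eu)\|_{L^p(\partial\Om)}\le M\big\||G|+|\nabla G|\big\|_{L^p(\partial\Om)},\\
(N)_p:&\quad\|N(Eu)\|_{L^p(\partial\Om)}\le M\|\tau_0\|_{L^p(\partial\Om)}.
\end{align*}
In the first two, $G\in C^1(\R^d)$ is arbitrary and $u=G$ on $\partial\Om$. In the third, $\tau_0\in L^\infty(\partial\Om)$ is orthogonal to $\cR$ and $a_0(u,v)=\int_{\partial\Om}\tau_0\cdot v$ for $v\in H^1(\Om)$.

Let $\cW_r$ be the family of maximal dyadic cubes $W\subset\R^d$ with $10\operatorname{diam}W\le r+\dist(W,\partial\Om)$. As in \cite{KP}, we use an averaged maximal function,
\[
\tilde N_rf(z)=\sup\big\{|W|^{-1/p}\|f\|_{L^p(W)}:\ W\in\cW_r,\ \dist(z,W)\le3(r+\dist(W,\partial\Om))\big\}.
\]
The nonlocal substitutes for $L^p(\partial\Om)$ and $W^{1,p}(\partial\Om)$ are normed by
\[
\|g\|_{0,p}=\del^{-1/p}\|[g]_\del\|_p,\qquad \|g\|_{1,p}=\|g\|_{0,p}+\|\nabla_\del g\|_{0,p},
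\]
where $\nabla_\del g(x)=\big(\del^{-d-2}\int_{\Om_\del\cap B(x,\del)}|g(y)-g(x)|^2dy\big)^{1/2}$ for $x\in\Om_\del$. Note that $\|g\|_{0,p}\le\del^{-1/p}\|g\|_p$ for $p\ge2$, with equality for $p=2$.

\begin{thm}[Dirichlet, regularity and traction problems]\label{T3}
Each of the following estimates holds, with $C$ independent of the data and of small $\del$, if and only if the local estimate named beside it holds:
\begin{align}
\|\tilde N_\del[u]_\del\|_{L^p(\partial\Om)}&\le C\|g\|_{0,p} &&(D)_p,\label{nD}\\
\|\tilde N_\del[Du]_\del\|_{L^p(\partial\Om)}&\le C\|g\|_{1,p} &&(R)_p,\label{nR}\\
\|\tilde N_\del[Du]_\del\|_{L^p(\partial\Om)}&\le C\|\tau\|_{0,p} &&(N)_p.\label{nN}
\end{align}
In \eqref{nD} and \eqref{nR} the condition is Dirichlet, $\gamma$ is integrable, $u=g\in L^2(\Om_\del)$ on $\Om_\del$, and $a_\del(u,v)=0$ for $v\in V_\del$. In \eqref{nN} the condition is traction, $\tau\in L^2(\Om\cap\{\rho<\del\})$ is orthogonal to $\cR$, and $a_\del(u,v)=\del^{-1}\int\tau\cdot v$ for $v\in V_\del$.
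\end{thm}

The local estimates are known in the ranges listed next, so the theorems have the following unconditional consequences.

\begin{cor}
Let $d\ge3$, let $\partial\Om$ be connected, $\gamma$ radial and $\bA=I$. There is $\eps>0$ such that, in the settings of Theorems \ref{T2} and \ref{T3}:
\begin{itemize}
\item[(i)] For diffusion, \eqref{ST} holds for $\frac32-\eps<p<3+\eps$, and for each $p\notin[\frac32,3]$ it fails on some $\Om$ \cite{JK95}. Estimate \eqref{nD} holds for $2-\eps<p<\infty$ \cite{Da}. Estimates \eqref{nR} and \eqref{nN} hold for $1<p<2+\eps$ \cite{JK81,Ve,DK87}.
\item[(ii)] For peridynamics, \eqref{ST} holds for $|\frac1p-\frac12|<\frac1{2d}+\eps$ \cite{GSS}. Estimates \eqref{nD}--\eqref{nN} hold for $|p-2|<\eps$ \cite{DKV}, and in the ranges of (i) when $d=3$ \cite{DK90}.
\end{itemize}
\end{cor}

Section \ref{s2} reviews earlier work and fixes notation. Section \ref{s3} compares $a_\del$ with $a_0$. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s4}, and Theorem \ref{T3} in Section \ref{s5}. Section \ref{s6} discusses the scope of the results. Two lemmas on boundary data are proved in the appendix.

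\section{Motivation and Notation}\label{s2}

\subsection{Local, nonlocal and fractional boundary value problems}

The choice $\bA=I$ gives nonlocal diffusion and bond-based peridynamics. A general $\bA$ covers linear state-based materials and sign-changing kernels. The operator $\bB_\del$ covers, for instance, the changes of bond stiffness used to reduce the peridynamic surface effect, and it need not be symmetric or positive.

Well-posedness and convergence in the energy space are established for the standard models in \cite{MD}. Exterior trace spaces for fractional kernels are studied in \cite{DyK,GK}. Whole-space and interior $L^p$ estimates for peridynamic systems of fractional type appear in \cite{KMS}, and $L^p$ consistency on smooth domains in \cite{AHK}.

The closest results on Lipschitz domains concern scalar equations. Varopoulos \cite{Va} studied the potential theory of random walks there. Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} proved Dahlberg's theorem and $L^2$ Dirichlet solvability for the fractional Laplacian and comparable stable operators, using a Pohozaev identity and the boundary Harnack principle. Ma and Yang \cite{MY} proved $L^2$ estimates for the fractional Neumann problem. Our operators have no scale invariance and, in general, no maximum principle. We know of no earlier horizon-uniform estimates of the present kind for peridynamics on Lipschitz domains, and of no earlier necessary and sufficient condition for them.

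Two ideas are borrowed. That a model with a small length scale can inherit estimates from its limit is the principle of Avellaneda and Lin \cite{AL} in homogenization; see \cite{KS,GSS,Sh} for Lipschitz domains. The combination of a G\aa rding inequality with a duality estimate is Schatz's argument for finite elements \cite{Sc}. We apply it to strains averaged at a scale $R=K\del$, with $K$ a large constant. At this scale energy stability gives a \emph{pointwise} G\aa rding inequality, which can be measured in any lattice norm. The boundary layer, where the two models differ at order one, contributes only $O(K^{-\alpha})$ to the duality estimate.

\subsection{Local averages and classical inequalities}

We write $f\lesssim g$ for $f\le Cg$, with $C$ independent of $\del$, $R$, $K$ and the functions involved. In $[f]_{Cr}$ and $\cA_{Cr}$, the letter $C$ is such a constant and may increase from line to line. All radii are small in terms of $\Om$. For $\lambda\ge1$,
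\begin{equation}\label{av}
\lambda^{-d/2}[f]_r\le[f]_{\lambda r}\le C_\lambda\cA_{2\lambda r}[f]_r,\qquad
\big[[f]_r\big]_{\lambda r}\lesssim[f]_{2\lambda r},\qquad \int|f||g|\le\int[f]_r[g]_r .
\end{equation}
For the second inequality, cover $B(x,\lambda r)$ by balls $B'$ of radius $r/2$ and use $\|f\|_{L^2(B')}\lesssim r^{d/2}[f]_r(y)$ for $y\in B'$. The others follow from the definition, Fubini's theorem and the Cauchy--Schwarz inequality.

Since $\cA_r$ is symmetric, it is bounded on $X'$ if it is bounded on $X$. Hence multiplying a radius by a constant changes $\|[f]_r\|_X$ and $\|[f]_r\|_{X'}$ by bounded factors. Also, a bound $\int\Phi[Dv]_{C\del}$ in \eqref{load} implies that the load is bounded by $C\cA_{C\del}\Phi$. We use these facts without comment, together with the identity $\|f\|_X=\sup\{\int|f|\Psi:\Psi\ge0,\ \|\Psi\|_{X'}\le1\}$ \cite{LN}.

By (A2), $\bB_\del=\sum1_Q\bB_\del1_{Q'}$, summed over grid cubes of side $\del$ with $\dist(Q,Q')\le2\del$. Therefore
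\begin{equation}\label{B}
|(\bB_\del F,G)|\lesssim\int[F]_{C\del}[1_{\{\rho<2\del\}}G]_{C\del},\qquad
\|\bB_\del\chi-\chi\bB_\del\|\lesssim\del\|\nabla\chi\|_\infty .
\end{equation}

Let $B$ be a ball of radius $r$ that meets $\Om$. Put $\cR_B=\{0\}$ if the condition is Dirichlet and $B\not\subset\Om$, and $\cR_B=\cR$ otherwise. For $v\in V$, $1<q<\infty$ and $1\le s\le\infty$ with $1/s>1/q-1/d$,
\begin{gather}
\inf_{\varpi\in\cR_B}\|v-\varpi\|_{L^1(\Om\cap B)}\lesssim r\|Ev\|_{L^1(CB)},\label{K1}\\
\inf_{\varpi\in\cR_B}\Big(r^{\frac dq-\frac ds-1}\|v-\varpi\|_{L^s(\Om\cap B)}+\|\nabla(v-\varpi)\|_{L^q(\Om\cap B)}\Big)\lesssim\|Ev\|_{L^q(CB)}.\label{K2}
\end{gather}
These are the inequalities of Poincar\'e, Sobolev and Korn on a Lipschitz patch between $\Om\cap B$ and $\Om\cap CB$; see \cite{Te} for \eqref{K1}. When $\cR_B=\{0\}$, apply them on $2B$ and use that $v$ vanishes on a ball of comparable size. We also have
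\begin{equation}\label{DE}
[Dv]_\del\lesssim[Ev]_{C\del},\qquad v\in V,
\end{equation}
so $V\subset V_\del$. Indeed, for functions in $H^1_{\rm loc}(\R^d)$,
\begin{equation}\label{FTC}
\del^{-1}\pi_h\big(v(x+\del h)-v(x)\big)=\int_0^1JEv(x+t\del h)(h)\,dt .
\end{equation}
In the traction case, apply this to a local Sobolev extension of $v-\varpi$ and use \eqref{K2}.

We write $L_0$ for the constant coefficient elliptic system associated with $a_0$, and use its standard interior estimates \cite{Gi}.

\subsection{Whitney cubes and nontangential norms}

The cubes of $\cW_r$ tile $\R^d$, and their side lengths satisfy $\ell(W)\approx r+\rho$ on $W$. This is the Type I decomposition of \cite{DTWY}, adapted to $\Om$. Define
\[
\|f\|_{\cN_r}=r^{1/p}\|\tilde N_rf\|_{L^p(\partial\Om)},\qquad \|f\|_{\cY_r}=\Big\|\frac r{r+\rho}f\Big\|_p .
\]
Enlarging the aperture in $N$ or $\tilde N_r$ changes the $L^p(\partial\Om)$ norm by a bounded factor \cite[Ch.~II]{St}. Hence $\cA_{Cr}$ is bounded on $Z_r\in\{\cN_r,\cY_r\}$ uniformly in $r$, and $Z_r=Z_{Kr}$ with constants depending on $K$.

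A cube $W$ of bounded size enters $\tilde N_rf(z)$ for a set of $z$ of measure comparable to $\ell(W)^{d-1}$. Summing over the cubes of each size, and using $p>1$, gives
\begin{equation}\label{YN}
\|f\|_{\cY_r}\lesssim\|f\|_{\cN_r}\lesssim\|f\|_p,
\end{equation}
the first for $f$ supported in a fixed bounded set. For $f$ on $\Om$, treating the boundary layer and the remaining cubes separately gives
\begin{equation}\label{NN}
\|f\|_{L^p(\{\rho<Cr\})}+\|f\|_{\cN_r}\lesssim r^{1/p}\|Nf\|_{L^p(\partial\Om)} .
\end{equation}
Finally, let $W^*$ be the union of the cubes of size comparable to $W$ within distance $C\ell(W)$ of it. Then
\begin{equation}\label{Hol}
\sum_{W\in\cW_r}\|f\|_{L^p(W)}\|\Psi\|_{L^{p'}(W^*)}\lesssim\|f\|_{Z_r}\|\Psi\|_{Z_r'} .
\end{equation}
To see this, let $f^\sharp$ be, on each $W$, the multiple of $|\Psi|^{p'-1}$ with $L^p(W)$ norm $\|f\|_{L^p(W^*)}$, for a suitably enlarged $W^*$. The sum is $\lesssim\int f^\sharp|\Psi|$, and $\|f^\sharp\|_{Z_r}\lesssim\|f\|_{Z_r}$.

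\section{Smoothing and Consistency}\label{s3}

We first construct a quasi-interpolation operator in the manner of Cl\'ement \cite{Cl}.

\begin{lem}\label{LS}
There is a linear map $S:V_\del\to V$, which fixes $\cR$ in the traction case, such that
\begin{equation}\label{S}
|ESu|\lesssim[Du]_\del,\qquad[u-Su]_\del\lesssim\del[Du]_{2\del}.
\end{equation}
Moreover $\|ESu\|_p+\del^{-1}\|u-Su\|_p\lesssim\|Du\|_{L^p(dx\,\gamma dh)}$ for $1<p<\infty$.
\end{lem}

\begin{proof}
Let $O'=\R^d$ in the Dirichlet case and $O'=\Om$ in the traction case. Replacing $O$ by $O'$ does not change $Du$ for $u\in V_\del$. Put $\eta=c_0\del/20$. Take a maximal $\eta$-separated set $\{y_i\}\subset O'$ and a smooth partition of unity $\{\chi_i\}$ on $\overline{O'}$, with $\chi_i$ supported in $B(y_i,2\eta)$ and $|\nabla\chi_i|\lesssim1/\del$. Choose balls $b_i\subset O'\cap B(y_i,4\eta)$ of radius comparable to $\del$. In the Dirichlet case take $b_i$ outside $\Om$ whenever $B(y_i,3\eta)\not\subset\Om$. Let $\varpi_i$ be the $L^2(b_i)$ projection of $u$ onto $\cR$, and set
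\[
Su=\sum_i\chi_i\varpi_i .
\]
In the Dirichlet case $Su\in C_c^\infty(\Om)$.

Let $U_i=O'\cap B(y_i,6\eta)$. Then $\gamma((y-x)/\del)\ge c_0$ for $x,y\in U_i$. We claim that
\begin{equation}\label{patch}
\|u-\varpi_i\|_{L^p(U_i)}\lesssim\del\|Du\|_{L^p(U_i;L^p(\gamma))}.
\end{equation}
For diffusion this is Jensen's inequality. For peridynamics, rescale so that $b_i=B(0,1)$, and put $k(x,y)=(u(y)-u(x))\cdot(y-x)$. Expanding the product gives
\[
\int_{b_i}k(x,y)\,y\,dy=c_d\big(l(x)-u(x)\big),
\]
with $c_d>0$ and $l$ affine. Hence $\|u-l\|_{L^p(U_i)}\lesssim\|k\|_{L^p(U_i\times U_i)}$. It follows that $(y-x)\cdot El\,(y-x)$ has $L^p(b_i\times b_i)$ norm $\lesssim\|k\|_p$, so $|El|\lesssim\|k\|_p$. Thus $u$ is within $C\|k\|_p$ of an element of $\cR$, and therefore of $\varpi_i$. This proves \eqref{patch}.

If the supports of $\chi_i$ and $\chi_j$ meet, then $U_i\cap U_j$ contains a ball of radius comparable to $\del$. So \eqref{patch} bounds the affine function $\varpi_i-\varpi_j$ pointwise on $U_i$. On the support of $\chi_i$ we have $|ESu|\le\sum_j|\nabla\chi_j||\varpi_j-\varpi_i|$, and $u-Su=\sum_j\chi_j(u-\varpi_j)$. All the assertions follow.
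\end{proof}

By Lemma \ref{LS} and Korn's inequality, $\|Du\|_2$ is a Hilbert norm on $V_\del$, modulo $\cR$ in the traction case. By (A3), the nonlocal problem is therefore uniquely solvable for each bounded functional on this space.

\begin{lem}\label{Lparts}
Let $\sigma\in H^1(\R^d)$ be a strain field that vanishes outside $\Om\cap\{\rho\ge2\del\}$. If $v\in L^2(O)$ and $Dv\in L^2$, then
\[
|(\bA Dv,J\sigma)|\lesssim\int[v]_\del[\nabla\sigma]_{2\del}.
\]
If $v\in V$, then $|(\bA(Dv-JEv),J\sigma)|\lesssim\del\int[Ev]_\del[\nabla\sigma]_{2\del}$.
\end{lem}

\begin{proof}
Write $\bA J\sigma=\sum_k\sigma_k(x)e_k(h)$, where $\sigma_k$ are the components of $\sigma$ and $e_k\in H$. Then $\int\gamma|h||e_k|<\infty$. Integrate first in $x$ and translate, using \eqref{FTC} for the second expression. The two expressions become the sums over $k$ of
\begin{gather*}
\iint\gamma e_k(h)\,\pi_hv(x)\,\frac{\sigma_k(x-\del h)-\sigma_k(x)}\del\,dx\,dh,\\
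\int_0^1\!\!\iint\gamma e_k(h)\,JEv(x)(h)\big(\sigma_k(x-t\del h)-\sigma_k(x)\big)dx\,dh\,dt .
\end{gather*}
Express the differences of $\sigma_k$ through $\nabla\sigma_k$ and use \eqref{av}.
\end{proof}

Let $\vp$ be a function on $O$ with $D\vp\in L^2$, of class $H^1$ in $\Om$ and $H^2$ in $\Om\cap\{\rho>\del\}$. Define its defect by
\[
e(\vp)=1_{\{\rho<5\del\}}\big(|E\vp|+|D\vp|\big)+\del\,1_{\Om\cap\{\rho>\del\}}|\nabla E\vp| .
\]

\begin{lem}\label{Lcons}
For $u\in V_\del$ and $R\ge\del$,
\[
|a_\del(u,\vp)-a_0(Su,\vp)|+|a_\del(\vp,u)-a_0(\vp,Su)|\lesssim\int[Du]_{CR}[e(\vp)]_{CR}.
\]
\end{lem}

\begin{proof}
By \eqref{av} we may take $R=\del$. The terms containing $\bB_\del$ are covered by \eqref{B} and its transpose. Let $\zeta$ be a cutoff that vanishes outside $\Om\cap\{\rho>3\del\}$, equals $1$ on $\Om\cap\{\rho>4\del\}$, and has $|\nabla\zeta|\lesssim1/\del$. Put $\sigma=\zeta E\vp$. Then $\del|\nabla\sigma|+|E\vp-\sigma|\lesssim e(\vp)$, and \eqref{FTC} gives $[D\vp-J\sigma]_\del\lesssim[e(\vp)]_{2\del}$. By \eqref{S}, we may thus replace both $D\vp$ and $JE\vp$ by $J\sigma$. What remains is
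\[
\big(\bA D(u-Su),J\sigma\big)+\big(\bA(DSu-JESu),J\sigma\big).
\]
Lemma \ref{Lparts} and \eqref{S} bound both terms.
\end{proof}

\begin{lem}[Local limit]\label{Llim}
Suppose that $u_\del\in V_\del$ and $u_0\in V$ satisfy one of the following pairs of equations, for all $v$ in $V_\del$ and $V$ respectively.
\begin{itemize}
\item[(i)] $a_\del(u_\del,v)=l(Sv)$ and $a_0(u_0,v)=l(v)$, where $l$ is linear and $|l(v)|\le C\|Ev\|_2$.
\item[(ii)] $a_\del(G+u_\del,v)=0$ and $a_0(G+u_0,v)=0$, where $G\in C^1(\R^d)$ and the condition is Dirichlet.
\end{itemize}
Then $ESu_\del\rightharpoonup Eu_0$ in $L^2(\Om)$ as $\del\to0$.
\end{lem}

\begin{proof}
By (A3) and \eqref{S}, $\|Du_\del\|_2$ and $\|ESu_\del\|_2$ are bounded. Let $\vp\in C_c^\infty(\Om)$, or $\vp\in C^\infty(\overline\Om)$ in the traction case. Then $\|e(\vp)\|_2\to0$, so $a_0(Su_\del,\vp)-a_\del(u_\del,\vp)\to0$. Also $a_\del(u_\del,\vp)\to a_0(u_0,\vp)$. In case (i) this holds because $S\vp\rightharpoonup\vp$ in $H^1$, and in case (ii) by dominated convergence. Such $\vp$ are dense in $V$.
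\end{proof}

\section{Nonlocal Strain Estimates}\label{s4}

Let $R=K\del$ with $K$ large. Take a maximal $R$-separated set $\{x_j\}\subset\Om$, and put $B_j=B(x_j,8R)$ and $\cR_j=\cR_{B_j}$. For $v\in V$ define
\[
\osc_j(v)=R^{-d-1}\min_{\varpi\in\cR_j}\|v-\varpi\|_{L^1(\Om\cap B_j)},\qquad\osc(v)=\sum_j\osc_j(v)1_{B_j}.
\]
By \eqref{K1},
\begin{equation}\label{oE}
\osc(v)\lesssim\cA_{CR}|Ev| .
\end{equation}
Put $s_0=2d/(d-1)$. Since all norms on $\cR$ are equivalent, the minimizing $\varpi$ satisfies the $L^{s_0}$ bound in \eqref{K2} with $q=2$. Interpolating $L^2$ between $L^1$ and $L^{s_0}$ gives, for this $\varpi$ and every $\eps>0$,
\begin{equation}\label{Ehr}
R^{-1}\|v-\varpi\|_{L^2(\Om\cap B_j)}\le\eps\|Ev\|_{L^2(CB_j)}+C_\eps R^{d/2}\osc_j(v).
\end{equation}

\begin{lem}[A pointwise G\aa rding inequality]\label{LG}
For each $\eps>0$ there are $C_\eps$ and $K_\eps$ such that, if $K\ge K_\eps$ and $u\in V_\del$ has load bounded by $\Phi$, then
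\[
[Du]_R\le\eps[Du]_{CR}+C_\eps\osc(Su)+CK^{d/2}\cA_{CR}\Phi .
\]
Here $C$ does not depend on $\eps$, and neither $C$ nor $C_\eps$ depends on $K$.
\end{lem}

\begin{proof}
The balls $B(x_j,3R)$ cover the set where $[Du]_R\ne0$. Fix $j$. Let $\chi$ be a smooth cutoff at scale $R$, equal to $1$ on $B(x_j,5R)$ and supported in $B(x_j,6R)$. Let $\varpi$ be the minimizer in $\osc_j(Su)$, and put
\[
v=u-\varpi,\qquad m=R^{-1}\|v\|_{L^2(\Om\cap B_j)},\qquad n=\|Du\|_{L^2(CB_j)} .
\]
Then $\chi v\in V_\del$, and $D(\chi v)=Du$ on $B(x_j,4R)$. The product rule is $D(\chi v)=\chi Dv+Tv$, where
\[
Tv(x)(h)=\del^{-1}\big(\chi(x+\del h)-\chi(x)\big)\pi_hv(x+\del h)\,1_O(x)1_O(x+\del h).
\]
For any $v$ we have $\|Tv\|_2\lesssim R^{-1}\|v\|_{L^2(O\cap B_j)}$.

We estimate $\|D(\chi v)\|_2$ by (A3). Let $\psi\in V_\del$ with $\|D\psi\|_2\le1$. Choose $\varpi'\in\cR_j$ by applying \eqref{K2} to $S\psi$, with $q=2$ and $s=s_0$. Put $\psi_1=\psi-\varpi'$. By \eqref{S}, $\|\psi_1\|_{L^2(O\cap B_j)}\lesssim R$, so $\|D(\chi\psi_1)\|_2\lesssim1$. The product rule and \eqref{B} give
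\begin{equation}\label{comm}
a_\del(\chi v,\psi)=a_\del(u,\chi\psi_1)-\big((\bA+\bB_\del)Du,T\psi_1\big)+O(m+n/K).
\end{equation}
By \eqref{load}, the first term on the right is $O(\del^{-d/2}\int_{B_j}\Phi)$.

For the second term, let $0<\theta<1$ and $K\ge4/\theta$. Let $\zeta$ vanish outside $\Om\cap\{\rho>\theta R\}$ and equal $1$ on $\Om\cap\{\rho>2\theta R\}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\lesssim1/(\theta R)$. Put $\psi_2=\zeta(S\psi-\varpi')$. The set $\{\rho\le2\theta R\}$ occupies a fraction $O(\theta)$ of $B_j$, so H\"older's inequality gives
\[
R^{-1}\|\psi_1-\psi_2\|_{L^2(O\cap B_j)}\lesssim K^{-1}+\theta^{1/(2d)},\qquad\|\nabla\psi_2\|_{L^2(B_j)}\lesssim1/\theta .
\]
Let $\sigma$ be $\psi_2\nabla\chi$ for diffusion and the symmetric part of $\psi_2\otimes\nabla\chi$ for peridynamics. Then $J\sigma(h)=(\nabla\chi\cdot h)\pi_h\psi_2$, and hence
\[
\|T\psi_2-J\sigma\|_2\lesssim\frac1{\theta K},\qquad\|\nabla\sigma\|_2\lesssim\frac1{\theta R}.
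\]
By (A2) and Lemma \ref{Lparts}, $|((\bA+\bB_\del)Du,J\sigma)|=|(\bA Dv,J\sigma)|\lesssim m/\theta$. Insert these bounds in \eqref{comm} to obtain
\[
\|D(\chi v)\|_2\lesssim\Big(\theta^{1/(2d)}+\frac1{\theta K}\Big)n+\frac m\theta+\del^{-d/2}\int_{B_j}\Phi .
\]
By \eqref{S} and \eqref{Ehr}, $m\lesssim(K^{-1}+\theta^2)n+C_\theta R^{d/2}\osc_j(Su)$. Divide by $R^{d/2}$, choose $\theta$ small, and then take $K$ large.
\end{proof}

The oscillation term is estimated by duality. Let $\Psi\ge0$ be locally integrable. A \emph{test pair for} $\Psi$ consists of a function
\[
f=R^{-d-1}\sum_j\Big(\int_{B_j}\Psi\Big)f_j,\qquad|f_j|\le1_{\Om\cap B_j},\quad f_j\perp\cR_j,
\]
and a solution $\vp\in V$ of $a_0(\vp,v)=\int f\cdot v$, $v\in V$. Clearly
\begin{equation}\label{pair}
R|f|\lesssim\cA_{CR}\Psi,\qquad\Big|\int f\cdot v\Big|\le\int\Psi\osc(v)\quad(v\in V).
\end{equation}
By $L^1$--$L^\infty$ duality, for any one given $v$ the $f_j$ can be chosen so that $\int f\cdot v=\int\Psi\osc(v)$. We then say that the pair is \emph{adapted} to $v$. Suppose that $u$ has load bounded by $\Phi$ and the pair is adapted to $Su$. Lemma \ref{Lcons} and \eqref{DE} give
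\begin{equation}\label{dual}
\int\Psi\osc(Su)=a_0(Su,\vp)\lesssim K^{d/2}\int\Phi[E\vp]_{CR}+\int[Du]_{CR}[e(\vp)]_{CR}.
\end{equation}

\begin{lem}\label{Ltest}
There is $\alpha\in(0,1)$ such that every test pair satisfies, for every $\eps>0$,
\begin{gather}
[E\vp]_R\le\eps[E\vp]_{CR}+C_\eps\osc(\vp)+C\cA_{CR}\Psi,\label{t1}\\
[E\vp]_R+K^\alpha[e(\vp)]_R\lesssim\cA_{CR}\big(|E\vp|+\Psi\big).\label{t2}
\end{gather}
\end{lem}

\begin{proof}
Let $B$ be a ball of radius $r$ and $\varpi\in\cR_{2B}$. Testing with $\vp-\varpi$ times a squared cutoff gives Caccioppoli's inequality
\[
\|E\vp\|_{L^2(B)}\lesssim r^{-1}\|\vp-\varpi\|_{L^2(\Om\cap2B)}+r\|f\|_{L^2(2B)} .
\]
With $2B=B_j$, this and \eqref{Ehr} give \eqref{t1}. With \eqref{K2} for $q=2d/(d+1)$ and $s=2$, it gives $[E\vp]_r\lesssim(\cA_{Cr}|E\vp|^q)^{1/q}+R[f]_{2r}$ on $\R^d$ for all $r\lesssim R$. Apply Gehring's lemma \cite[Ch.~V]{Gi}, and lower the exponent on the right to $1$ by the usual interpolation and iteration. For some $s>2$ we get
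\begin{equation}\label{Geh}
(\cA_{2R}|E\vp|^s)^{1/s}\lesssim\cA_{CR}\big(|E\vp|+\Psi\big).
\end{equation}

Next use \eqref{DE} in the boundary layer. Elsewhere use the interior $H^2$ estimate on the balls $B(y,\frac14\min(\rho(y),R))$. Summing gives
\[
[e(\vp)]_R\lesssim\Big[\Big(\frac\del{\del+\rho}+\frac1K\Big)E\vp\Big]_{2R}+\del[f]_{2R}.
\]
Let $\alpha=\frac12-\frac1s$. The mean of $(\del/(\del+\rho))^{1/\alpha}$ over any ball of radius $2R$ is $O(1/K)$. H\"older's inequality, \eqref{Geh} and \eqref{pair} now give \eqref{t2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (a). Let $\Psi\ge0$ with $\|\Psi\|_{X'}\le1$, and take a test pair adapted to $Su$. For bounded $F$, let $u_F$ be the solution in (a). By \eqref{pair} and \eqref{oE},
\[
\int F\cdot E\vp=a_0(u_F,\vp)=\int f\cdot u_F\lesssim\|Eu_F\|_X\lesssim\|F\|_X .
\]
Hence $\|E\vp\|_{X'}\lesssim1$. Inserting \eqref{t2} in \eqref{dual} and taking the supremum over $\Psi$ gives
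\[
\|\osc(Su)\|_X\lesssim K^{d/2}\|\Phi\|_X+K^{-\alpha}\|[Du]_R\|_X .
\]
Lemma \ref{LG} then yields
\begin{equation}\label{absorb}
\|[Du]_R\|_X\le C(\eps+C_\eps K^{-\alpha})\|[Du]_R\|_X+C_{\eps,K}\|\Phi\|_X .
\end{equation}
The left side is finite, since $[Du]_R$ is bounded with compact support. Fix $\eps$ and then $K$ so that the first coefficient is at most $\frac12$. Choose $\del_0$ so that $K\del_0$ is small. Since $[Du]_\del\le K^{d/2}[Du]_R$, (b) follows.

Assume (b), and let $F$ be bounded. By \eqref{S}, the solution of $a_\del(u_\del,v)=\int F\cdot ESv$ has load bounded by $C|F|$. Hence $\|ESu_\del\|_X\lesssim\|F\|_X$. By Lemma \ref{Llim}, $ESu_\del\rightharpoonup Eu_F$ in $L^2$. Testing with bounded functions in the unit ball of $X'$ gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use \cite[Theorem 1.3]{DTWY} componentwise: for fixed $\beta<d$, restriction $\cS^\beta_\del\to\cT^\beta_\del$ is bounded and has a bounded right inverse, uniformly for small $\del$. In this proof, norms of fields depending on $(x,h)$ are taken in $L^p(dx\,\gamma dh)$.

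We have $a_\del(w,v)=-2\int_\Om\cL_\del w\cdot v$ for $v\in V_\del$. Also $-\del^2\cL_\del w=cw-k*w$, with $c>0$ and $k=\del^{-d}(\gamma\pi^*\pi)(\cdot/\del)$. Split $k=k_1+k_2$ with $|k_1|\lesssim\del^{-d}1_{B(0,\del)}$ and $\|k_2\|_1\le c/2$. The operator $Pw=cw-1_\Om(k_2*w)$ is invertible on every $L^q(\Om)$, $1\le q\le\infty$, uniformly in $\del$. Convolution with $k_1$ is compact on $L^p(\Om)$ and maps it into $L^\infty$. So $\cL_\del$ is Fredholm of index zero on $L^p(\Om)$. Its kernel lies in $L^2(\Om)=V_\del$ and is therefore trivial. This proves existence and uniqueness.

Assume (a) for $L^p$. By symmetry of $a_0$ it also holds for $L^{p'}$. We claim that
\begin{equation}\label{proj}
\|Dw\|_p\lesssim\|F\|_p\qquad\text{if }w\in V_\del\text{ and }a_\del(w,v)=(F,Dv)\text{ for all }v\in V_\del .
\end{equation}
The map $F\mapsto Dw$ is an orthogonal projection, so we may assume $p\ge2$. Theorem \ref{T1} and H\"older's inequality give $\|[Dw]_\del\|_p\lesssim\|F\|_p$. In $\Om$,
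\[
P(w-Sw)=k_1*(w-Sw)-\del^2\cL_\del w+\del^2\cL_\del Sw .
\]
By \eqref{S}, the equation and \eqref{FTC}, each term on the right has $L^p$ norm $\lesssim\del\|F\|_p$. Hence $\|Dw\|_p\lesssim\|ESw\|_p+\del^{-1}\|w-Sw\|_p\lesssim\|F\|_p$, which is \eqref{proj}.

By Lemma \ref{LS} and Korn's inequality in $W^{1,p}_0(\Om)$,
\[
\|w\|_{\cS^\beta_\del}\lesssim\|Sw\|_{W^{1,p}}+\del^{-1}\|w-Sw\|_p\lesssim\|Dw\|_p .
\]
Let $\tilde g$ extend $g$ with $\|\tilde g\|_{\cS^\beta_\del}\lesssim\|g\|_{\cT^\beta_\del}$. By density at fixed $\del$, we may assume $\tilde g\in L^2$. Taking $w=u-\tilde g$ and $F=-D\tilde g$ gives \eqref{ST}.

Conversely, assume \eqref{ST}, and let $g$ be the restriction of $G\in C_c^\infty(\R^d)$. Then $\|ES(u-G)\|_p\lesssim\|G\|_{W^{1,p}(\R^d)}$. By Lemma \ref{Llim}, the local solution $u_G$ with boundary values $G$ satisfies $\|Eu_G\|_p\lesssim\|G\|_{W^{1,p}(\R^d)}$. This extends to $G\in W^{1,p}\cap H^1$. Given $F\in L^\infty(\Om)$, solve $L_0z=-\operatorname{div}F$ in $\R^d$, with $\|\nabla z\|_p\lesssim\|F\|_p$ and $\int_\Om z=0$. Let $G$ be $z$ times a fixed cutoff equal to $1$ near $\overline\Om$. Then $u_F=G-u_G$ satisfies (a).
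\end{proof}

\section{Nonlocal Dirichlet, Regularity and Traction Problems}\label{s5}

Nontangential estimates measure the load and the strain in different spaces, so they are not special cases of Theorem \ref{T1}. We first adapt its proof to loads in $L^p$, and then reduce boundary data to such loads.

\subsection{Preparatory lemmas}

The first two lemmas move data from a layer to $\partial\Om$. Their proofs are in Appendix \ref{app}.

\begin{lem}\label{Lg}
For $g\in L^2(\Om_\del)$ there is $G\in C^\infty(\R^d)$ such that, on $\{\rho<\lambda\del\}$ for each fixed $\lambda$,
\[
|G|\lesssim[g]_{C\del},\qquad|\nabla G|+\del^{-1}[(g-G)1_{\Om_\del}]_\del\lesssim[\nabla_\del g]_{C\del}.
\]
\end{lem}

\begin{lem}\label{Ltau}
For $\tau$ as in Theorem \ref{T3} there is $\tau_0\in L^\infty(\partial\Om)$, orthogonal to $\cR$, with $\|\tau_0\|_{L^p(\partial\Om)}\lesssim\|\tau\|_{0,p}$ and
\[
\Big|\frac1\del\int\tau\cdot v-\int_{\partial\Om}\tau_0\cdot Sv\Big|\lesssim\int[\tau]_{C\del}[Dv]_{C\del},\qquad v\in V_\del .
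\]
\end{lem}

We also use the trace inequality
\begin{equation}\label{tr}
r^{1/q}\|v\|_{L^q(\partial\Om)}\lesssim\|v\|_{L^q(\Om)}+r\|\nabla v\|_{L^q(\Om)} .
\end{equation}
Put $\Om^r=\Om+B(0,r)$. A function $\psi\in C_c^\infty(\Om^r)$ vanishes on a fixed fraction of $B(x,Cr)$ whenever $\rho(x)\lesssim r$. So it satisfies Poincar\'e's inequality on these balls with no constant subtracted. Combining this with Hardy's inequality in $\Om$, applied after cutting off the layer, gives
\begin{equation}\label{Hardy}
\|\psi/(r+\rho)\|_q\lesssim\|\nabla\psi\|_q,\qquad1<q<\infty .
\end{equation}

\begin{lem}\label{LD}
Assume $(D)_q$. Let $f\in L^\infty(\R^d)$ and $G\in C^1(\R^d)$ satisfy
\[
r^2\|f\|_q\le A,\qquad r^{1/q}\|G\|_{L^q(\partial\Om)}\le A,\qquad\Big|\int f\cdot\psi\Big|\le A\|\nabla^2\psi\|_{q'}\quad(\psi\in C_c^\infty(\Om^r)).
\]
If $v\in G+H^1_0(\Om)$ and $L_0v=f$ in $\Om$, then $v=z+v_0$, where $L_0v_0=0$ and
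\[
\|z\|_{L^q(\Om)}+r\|\nabla z\|_{L^q(\Om)}+r^{1/q}\|Nv_0\|_{L^q(\partial\Om)}\lesssim A .
\]
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, $f=\sum\partial_i\partial_jF_{ij}$ in $\Om^r$, with $\|F\|_{L^q(\R^d)}\lesssim A$. By Mikhlin's theorem, $z=L_0^{-1}\sum\partial_i\partial_jF_{ij}$ satisfies $\|z\|_q\lesssim A$. Since $L_0z=f$ in $\Om^r$, we have $z\in C^1(\Om^r)$, and interior estimates on balls of radius $r$ give $r\|\nabla z\|_{L^q(\Om)}\lesssim A$. Apply \eqref{tr} to $z$ and $(D)_q$ to $v_0=v-z$.
\end{proof}

\subsection{Loads in $L^p$}

\begin{pro}\label{P}
Let $u\in V_\del$ have load bounded by $\Phi$, with $\del$ small.
\begin{itemize}
\item[(i)] If $(R)_p$ holds in the Dirichlet case, or $(N)_p$ in the traction case, then $\|[Du]_\del\|_{\cN_\del}\lesssim\|\Phi\|_p$.
\item[(ii)] If $(D)_{p'}$ holds in the Dirichlet case, then $\|[Du]_\del\|_{\cY_\del}\lesssim\|\Phi\|_p$.
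\end{itemize}
\end{pro}

\begin{proof}
Let $Z=\cN_R$ in case (i) and $Z=\cY_R$ in case (ii). We first show that every test pair satisfies
\begin{equation}\label{block}
\|\osc(\vp)\|_{p'}\lesssim\|\Psi\|_{Z'} .
\end{equation}

\emph{Step 1: proof of \eqref{block} in case (i).} Let $(f',\vp')$ be a test pair for a function $\Psi'\in L^p$. If $\cR_j=\{0\}$, add to $f'_j$ a uniformly bounded function supported in $2B_j\setminus\Om$ so that its integral vanishes. The other $f_j'$ already have integral zero. The resulting sum $\tilde f$ equals $f'$ in $\Om$, and Poincar\'e's inequality gives $|\int\tilde f\cdot\psi|\lesssim\|\Psi'\|_p\|\nabla\psi\|_{p'}$. Hence the whole-space potential $z=L_0^{-1}\tilde f$, which is $C^1$, satisfies
\[
\|\nabla z\|_p+R\|\nabla^2z\|_p\lesssim\|\Psi'\|_p .
\]
Subtract a constant so that $\int_\Om z=0$. By \eqref{tr}, $|z|+|\nabla z|$ has $L^p(\partial\Om)$ norm $\lesssim R^{-1/p}\|\Psi'\|_p$. The function $z-\vp'$ solves the homogeneous system with the boundary values, respectively the traction, of $z$. So $(R)_p$ or $(N)_p$, with \eqref{YN}, \eqref{NN} and \eqref{oE}, gives
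\[
\|\osc(\vp')\|_Z\lesssim\|E\vp'\|_Z\lesssim\|\Psi'\|_p .
\]
Now take $(f',\vp')$ adapted to $\vp$. Then
\[
\int\Psi'\osc(\vp)=a_0(\vp',\vp)=\int f\cdot\vp'\le\int\Psi\osc(\vp')\lesssim\|\Psi\|_{Z'}\|\Psi'\|_p ,
\]
which proves \eqref{block}.

\emph{Step 2: proof of \eqref{block} in case (ii).} Put $A=\|(R+\rho)\Psi\|_{p'}=R\|\Psi\|_{Z'}$. For $\psi\in C_c^\infty(\Om^R)$, Poincar\'e's inequality on the balls $CB_j$ and \eqref{Hardy} give
\[
\Big|\int f\cdot\psi\Big|\lesssim\int(\cA_{CR}\Psi)|\nabla\psi|\lesssim A\|\nabla^2\psi\|_p .
\]
So Lemma \ref{LD} applies to $\vp$, with $q=p'$, $r=R$ and $G=0$. Use \eqref{YN}, \eqref{NN} and the interior bound $|\nabla v_0(x)|\lesssim\rho^{-1}\sup_{B(x,\rho/2)}|v_0|$ to obtain
\[
\|\vp\|_{L^{p'}(\{\rho<CR\})}+R\|\nabla\vp\|_{L^{p'}(\{\rho>R\})}\lesssim A .
\]
The first term controls $\osc_j(\vp)$ for the balls with $\rho(x_j)\le9R$, and the second for the other balls. Thus $\|\osc(\vp)\|_{p'}\lesssim A/R$.

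\emph{Step 3: the defect.} Let $\|\Psi\|_{Z'}\le1$. Since $L^p\subset Z$, we have $\|\Psi\|_{p'}\lesssim1$. So \eqref{block} and \eqref{t1} give $\|[E\vp]_R\|_{p'}\lesssim1$. We claim that, for $W\in\cW_R$,
\begin{equation}\label{cube}
\|[e(\vp)]_{CR}\|_{L^{p'}(W)}\lesssim K^{-\alpha}\Big(\frac R{\ell(W)}\|[E\vp]_R\|_{L^{p'}(W^*)}+\|\Psi\|_{L^{p'}(W^*)}\Big).
\end{equation}
If $\ell(W)\lesssim R$, this follows from \eqref{t2}. For larger cubes outside $\Om$ the left side vanishes. For larger cubes inside $\Om$, apply the interior $H^2$ estimate at scale $R$ to $\vp$ minus an affine function. This gives $[e(\vp)]_{CR}\lesssim\del\cA_{CR}|\nabla^2\vp|+K^{-1}\cA_{CR}\Psi$ on $W$. The interior $W^{2,p'}$ estimate gives
\[
\|\nabla^2\vp\|_{L^{p'}(2W)}\lesssim\ell(W)^{-1-d/p}\|E\vp\|_{L^1(3W)}+\|f\|_{L^{p'}(3W)} .
\]
Since $\del=R/K$, \eqref{cube} follows.

\emph{Step 4: conclusion.} Take the pair adapted to $Su$. By \eqref{cube}, \eqref{Hol} and \eqref{YN},
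\[
\int[Du]_{CR}[e(\vp)]_{CR}\lesssim K^{-\alpha}\Big(\|[Du]_R\|_{\cY_R}\|[E\vp]_R\|_{p'}+\|[Du]_R\|_Z\Big)\lesssim K^{-\alpha}\|[Du]_R\|_Z .
\]
So \eqref{dual} gives $\|\osc(Su)\|_Z\lesssim K^{d/2}\|\Phi\|_p+K^{-\alpha}\|[Du]_R\|_Z$. Lemma \ref{LG} now yields \eqref{absorb}, with $Z$ in place of $X$ and $\|\Phi\|_p$ in place of $\|\Phi\|_X$. Fix $\eps$ and $K$ as before, absorb, and pass from $R$ to $\del$.
\end{proof}

\subsection{Boundary data}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\zeta$ vanish outside $\Om\cap\{\rho>\del/4\}$ and equal $1$ on $\Om\cap\{\rho>\del/2\}$, with $|\nabla\zeta|\lesssim1/\del$.

\emph{$(R)_p$ implies \eqref{nR}, and $(N)_p$ implies \eqref{nN}.} Let $A$ be $\del^{1/p}$ times the norm of the datum. In the Dirichlet case, take $G$ from Lemma \ref{Lg} and let $u_0$ be the local solution with boundary values $G$. In the traction case, let $u_0$ be the local solution with the traction $\tau_0$ of Lemma \ref{Ltau}, and put $G=Su_0$. In both cases $\del^{1/p}\|N(Eu_0)\|_{L^p(\partial\Om)}\lesssim A$. Define
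\[
U=G+\zeta(u_0-G)+(g-G)1_{\Om_\del},\qquad\mu=1_{\{\rho<C\del\}}\big(\cA_{C\del}|Eu_0|+[\nabla_\del g]_{C\del}\big),
\]
omitting the terms with $g$ in the traction case. By \eqref{NN}, $\|\mu\|_p\lesssim A$.

In a layer of any fixed multiple of $\del$ we have
\[
|EG|+\del^{-1}|u_0-G|\,1_{\Om\cap\{\rho\ge\del/4\}}\lesssim\mu .
\]
In the Dirichlet case this follows from Lemma \ref{Lg}, inequality \eqref{K1} for $u_0-G$, and the interior sup bound for $u_0$ minus a constant. In the traction case, choose $\varpi$ by \eqref{K1} on a ball of radius $\del$ about the point. The $L^1$ bound on $u_0-\varpi$ controls the nearby projections $\varpi_i-\varpi$ and, by the interior sup bound, the value of $u_0-\varpi$.

Use interior estimates for $Eu_0$, then \eqref{DE} or \eqref{FTC}, and the integrability of $\gamma$ for the last term of $U$. With $E^*(x)=\sup_{B(x,\rho(x)/2)}|Eu_0|$ on $\Om$, we obtain
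\[
[e(U)]_\del\lesssim\mu+\frac\del{\del+\rho}E^*,\qquad[DU]_\del\lesssim\mu+E^*,\qquad|E(U-u_0)|\lesssim\mu+1_{\{\rho<\del\}}|Eu_0| .
\]
By \eqref{YN} and \eqref{NN},
\begin{equation}\label{U}
\|[e(U)]_\del\|_p+\|E(U-u_0)\|_p+\|[DU]_\del\|_{\cN_\del}\lesssim A .
\end{equation}
Now $u-U\in V_\del$, and for $v\in V_\del$,
\[
a_\del(u-U,v)=\big(a_\del(u,v)-a_0(u_0,Sv)\big)+a_0(u_0-U,Sv)+\big(a_0(U,Sv)-a_\del(U,v)\big).
\]
The first bracket vanishes in the Dirichlet case and is bounded by Lemma \ref{Ltau} in the traction case. The other terms are bounded by \eqref{S} and Lemma \ref{Lcons}. So $u-U$ has load bounded by some $\Phi$ with $\|\Phi\|_p\lesssim A$. Proposition \ref{P}(i) and \eqref{U} give $\|[Du]_\del\|_{\cN_\del}\lesssim A$, as required.

\emph{$(D)_p$ implies \eqref{nD}.} Put $A=\|[g]_\del\|_p$ and $w=u1_\Om$. Since $\gamma$ is integrable, $w$ has load bounded by $\Phi=C\del^{-1}[g]_{C\del}$. This function is supported in $\{\rho<C\del\}$, and $\|\Phi\|_p\lesssim A/\del$. For bounded $\Psi\ge0$ of compact support, consider
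\[
l(v)=\int_{\{[Dw]_\del>0\}}\Psi\,\frac{\cA_\del\langle Dw,Dv\rangle_H}{[Dw]_\del},\qquad|l(v)|\le\int\Psi[Dv]_\del .
\]
Solve $a_\del(v,w')=l(v)$ for $w'\in V_\del$. The transposed form also satisfies (A1)--(A3). So Proposition \ref{P}(ii), with exponent $p'$, gives
\[
\int\Psi[Dw]_\del=a_\del(w,w')\le\int\Phi[Dw']_\del\lesssim\|\Phi\|_p\|\Psi\|_{p'} .
\]
Hence $\|[Dw]_\del\|_p\lesssim A/\del$.

Let $\kappa$ be an even mollifier supported in $B(0,\del)$. Put $v=\kappa*Sw$ and $f=L_0v$. We check the hypotheses of Lemma \ref{LD}, with $r=\del$, $q=p$ and $G=v$. By \eqref{S}, $\del|f|\lesssim[Dw]_{C\del}$. By \eqref{K1}, $|v|\lesssim\del[Dw]_{C\del}$ on $\partial\Om$. These give the first two hypotheses.

For the third, let $\psi\in C_c^\infty(\Om^\del)$, $\vp=\kappa*\psi$ and $\nu=\del\cA_{C\del}|\nabla^2\psi|$. Then $\del|\nabla^2\vp|\lesssim\nu$ everywhere. Poincar\'e's inequality, applied twice, gives $\del^{-1}|\vp|+|\nabla\vp|\lesssim\nu$ where $\rho\lesssim\del$. Write
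\[
\int f\cdot\psi=a_0\big(Sw,(1-\zeta)\vp\big)+\big(a_0(Sw,\zeta\vp)-a_\del(w,\zeta\vp)\big)+a_\del(w,\zeta\vp).
\]
By \eqref{S}, Lemma \ref{Lcons} and \eqref{load}, this is $\lesssim\int([Dw]_{C\del}+\Phi)\nu\lesssim A\|\nabla^2\psi\|_{p'}$.

Lemma \ref{LD}, \eqref{YN} and \eqref{NN} now give $\|v1_\Om\|_{\cN_\del}\lesssim A$. By \eqref{S} and the Korn--Sobolev inequality with $q>d$, on any ball of radius $3\del$ the function $Sw$ is uniformly within $C\del[Dw]_{C\del}$ of an element of $\cR$. Convolution with $\kappa$ fixes $\cR$. Therefore
\[
[u]_\del\lesssim[g]_\del+\del[Dw]_{C\del}+\cA_{2\del}(|v|1_\Om),
\]
and \eqref{nD} follows.

\emph{The converses.} Let $G\in C^1(\R^d)$ and $g=G|_{\Om_\del}$. By uniform continuity near $\partial\Om$,
\[
\limsup_{\del\to0}\|g\|_{0,p}\lesssim\|G\|_{L^p(\partial\Om)},\qquad\limsup_{\del\to0}\|g\|_{1,p}\lesssim\big\||G|+|\nabla G|\big\|_{L^p(\partial\Om)} .
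\]
Given $\tau_0$ as in $(N)_p$, define $\tau$ by $\del^{-1}\int\tau\cdot v=\int_{\partial\Om}\tau_0\cdot Sv$. By the construction of $S$, this $\tau$ is orthogonal to $\cR$ and supported in $\Om\cap\{\rho<\del\}$, and $|\tau(x)|\lesssim\del^{1-d}\int_{\partial\Om\cap B(x,\del)}|\tau_0|$. Thus $\|\tau\|_{0,p}\lesssim\|\tau_0\|_{L^p(\partial\Om)}$.

Let $u_\del$ and $u_0$ be the nonlocal and local solutions with these data. On a compact subset of $\Om$, the formula for $S$ and the bounds \eqref{S} apply to $u_\del$ and $G$ separately. By Lemma \ref{Llim}, $ESu_\del\rightharpoonup Eu_0$ locally in $L^2$, and in the Dirichlet case also $Su_\del\rightharpoonup u_0$. For $x\in\Om$ and $B=B(x,\rho(x)/2)$, interior estimates give
\[
|Eu_0(x)|\lesssim\frac1{|B|}\int_B|Eu_0|\lesssim\liminf_{\del\to0}\frac1{|B|}\int_B[Du_\del]_\del .
\]
In the Dirichlet case the same holds for $u_0$ and $[u_\del]_\del$. A change of aperture and Fatou's lemma give $(D)_p$, $(R)_p$ and $(N)_p$ from \eqref{nD}, \eqref{nR} and \eqref{nN}, respectively.
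\end{proof}

\section{Conclusion and Discussion}\label{s6}

For the linear models considered here, energy stability and the local estimate together give the horizon-uniform estimate, and the local estimate is necessary. A stable correction of the bonds near the boundary may change the accuracy of a model, but it cannot change the range of exponents. Any further estimate or counterexample of these types for the Lam\'e system transfers to peridynamics.

The results have three limits. The constants depend on the profile $\gamma$. For non-integrable kernels, Theorem \ref{T1} and \eqref{nN} control the strain only in mean square below the scale $\del$; finer information involves a fractional boundary value problem such as those of \cite{CFR,MY}. Finally, the duality step uses linearity, so nonlinear bond forces are not covered.

\appendix
\section{Proofs of Lemmas \ref{Lg} and \ref{Ltau}}\label{app}

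We use the points $y_i$ and the partition of unity $\chi_i$ from Lemma \ref{LS}.

\begin{proof}[Proof of Lemma \ref{Lg}]
For $y\in\overline{\Om_\del}$, let $P(y)=\Om_\del\cap B(y,\del/4)$, and let $\bar g(y)$ be the mean of $g$ over $P(y)$. This set contains a ball of radius comparable to $\del$. If $\rho(y)\ge\del/8$, its centre is found by moving a distance $\del/16$ towards a nearest boundary point. Otherwise use the exterior cone at that point.

If $|y-y'|\le\del/4$, then $P(y)\cup P(y')$ has diameter less than $\del$. By Jensen's inequality,
\[
\|g-\bar g(y')\|_{L^2(P(y))}\lesssim\del\|\nabla_\del g\|_{L^2(P(y))} .
\]
Two points of $\overline{\Om_\del}$ at distance $O(\del)$ are joined in $\overline{\Om_\del}$ by a curve of length $O(\del)$, made of two shortest segments to $\partial\Om$ and a path on $\partial\Om$. Chaining along it gives $|\bar g(y)-\bar g(y')|\lesssim\del[\nabla_\del g]_{C\del}(y)$ for such points. Let $z_i\in\partial\Om$ be nearest to $y_i$, and put $G=\sum_i\chi_i\bar g(z_i)$. The assertions follow from these two estimates, since $\sum\chi_i=1$ and $\sum\nabla\chi_i=0$.
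\end{proof}

\begin{proof}[Proof of Lemma \ref{Ltau}]
Consider the indices with $\chi_i\tau\ne0$, and let $\Delta_i=\partial\Om\cap B(y_i,3\del)$. This set contains a Lipschitz graph over a disc of radius comparable to $\del$. We claim that
\begin{equation}\label{rig}
\sup_{B(y_i,3\del)}|\varpi|^2\lesssim\del^{1-d}\int_{\Delta_i}|\varpi|^2,\qquad\varpi\in\cR .
\end{equation}
Normalize the supremum to $1$. If $\del|\nabla\varpi|$ is small, then $|\varpi|\ge\frac12$ on the ball. Otherwise the skew matrix $\nabla\varpi$ has two singular values $\gtrsim1/\del$. The set $\{|\varpi|<t\}$ then lies within $Ct\del$ of an affine subspace of codimension two. Its projection covers a fraction $O(t)$ of the disc, and a small fixed $t$ gives \eqref{rig}.

By \eqref{rig} there is $\tau_i\in\cR$ with
\[
\int_{\Delta_i}\tau_i\cdot\varpi=\frac1\del\int\chi_i\tau\cdot\varpi\quad(\varpi\in\cR),\qquad\sup_{\Delta_i}|\tau_i|\lesssim\del^{-d}\int\chi_i|\tau| .
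\]
Then $\tau_0=\sum_i\tau_i1_{\Delta_i}$ is orthogonal to $\cR$ and has the required norm. For any choice of $\varpi^i\in\cR$, the difference to be estimated equals
\[
\sum_i\Big(\frac1\del\int\chi_i\tau\cdot(v-\varpi^i)-\int_{\Delta_i}\tau_i\cdot(Sv-\varpi^i)\Big).
\]
By \eqref{S} and \eqref{K2} with $q>d$ and $s=\infty$, we can choose $\varpi^i$ so that $|Sv-\varpi^i|\lesssim\del[Dv]_{C\del}(y_i)$ on $\overline\Om\cap B(y_i,3\del)$. By \eqref{S} again, the $i$-th term is $\lesssim\del^d[\tau]_{C\del}(y_i)[Dv]_{C\del}(y_i)$. Summing over $i$ completes the proof.
\end{proof}

\end{document}
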